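\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wQ}{\widetilde{Q}}
\newcommand{\wN}{\widetilde{N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Courant's Theorem Fails for Non-Symmetric Forms]
{Failure of Courant's Nodal Domain Theorem for Non-Symmetric Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

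\begin{abstract}
We show that Courant's nodal domain theorem fails for the Laplacian with a smooth drift on every compact Riemannian manifold of dimension at least two. The second eigenvalue can be real, simple and arbitrarily well separated from the higher ones, while the nodal domains of its eigenfunction follow any prescribed pattern. Up to a diffeomorphism of the pattern, the drift can be taken divergence free. We also give a nodal domain bound which does hold for all non-symmetric positivity preserving forms.
\end{abstract}

\maketitle

\section{Introduction}
Courant's theorem of 1923, \cite{Co}, states that an eigenfunction $u$ for the $k$-th eigenvalue of a self-adjoint elliptic operator of second order satisfies
\[
\nu(u)\le k,
\]
where $\nu(u)$ is the number of its nodal domains. In particular, a second eigenfunction has exactly two nodal domains.

Versions of this bound are known for finite graphs, \cite{DGLS}, and for operators with rough coefficients, \cite{Al}. Keller and Schwarz, \cite{KS}, found a general framework for such results. They define nodal domains for every symmetric positivity preserving form with compact resolvent and prove the bound with $k$ being the largest index of the eigenvalue. Thus, Courant's theorem rests on only two structural hypotheses, positivity and symmetry. The case $k=1$ is the theorem of Perron--Frobenius and Krein--Rutman, which does not need symmetry. Neither does the result of Gerlach which is adapted in \cite{KS} to show that there are finitely many nodal domains.

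In this paper we decide whether symmetry is needed for the bound itself. The basic test case is the Laplacian with drift
\[
L_b=-\Delta+b\cdot\nabla
\]
on a compact connected Riemannian manifold $M$, where $b$ is a smooth real vector field. We order its eigenvalues $\lambda_1(b),\lambda_2(b),\ldots$ by their real parts and repeat them according to algebraic multiplicity. If $b$ is a gradient, as it always is on an interval, then $L_b$ is self-adjoint in a weighted space and Courant's theorem applies. If $b$ is divergence free, then $L_b$ governs diffusion in a steady incompressible flow, see e.g. \cite{FP,CKRZ}. On a closed manifold the second eigenfunction is then the pattern which resists mixing for the longest time.

Our main result, Theorem~\ref{main}, shows that in every dimension $d\ge2$ this pattern is essentially arbitrary. Let $\varphi$ be any smooth function which changes sign and whose zero set is a regular hypersurface in the interior of $M$, and let $R>1$. We find a drift $b$ such that $\lambda_2(b)$ is real and simple,
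\[
\re\lambda_3(b)\ge R\,\lambda_2(b),
\]
and the second eigenfunction $u$ satisfies
\[
\nu(u)=\nu(\varphi),
\]
where the nodal domains of $u$ contain prescribed compact subsets of those of $\varphi$. If $\varphi$ may be moved by a diffeomorphism, then $b$ can be chosen divergence free. Hence, already for incompressible flows in a planar disc, the number of nodal domains has no bound in terms of the index of the eigenvalue $\lambda$, nor in terms of the number of eigenvalues with real part below $R\lambda$, Corollary~\ref{nobound}. The construction involves several limits and gives no estimate on the size of $b$.

What survives is a bound in terms of the spectrum of the \emph{symmetric part} of the form, Proposition~\ref{positive}. It holds in the generality of \cite{KS} and follows from the classical argument.

The closest earlier results that we know of are the following. Enciso and Peralta-Salas, \cite{EP}, realize a connected separating hypersurface in dimension $d\ge 3$ as the nodal set of a second Laplace eigenfunction by changing the metric. There, Courant's theorem limits the number of nodal domains to two. Courant-type bounds for topological nodal domains are known to fail for certain non-local operators, namely the Dirichlet-to-Neumann map, \cite{EPP}, and the fractional Laplacian, \cite{Fr}. In contrast, $L_b$ is local and satisfies the unique continuation principle. For matrices, it is known that the non-zero spectrum of a non-negative matrix is very flexible, \cite{BH,KOR}, and that without symmetry a large spectral gap is compatible with poor expansion, \cite{MS}.

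The proof has two parts.
\begin{itemize}
\item A \emph{planar Markov chain} (Section~\ref{graphs}). A directed cycle of slow states has an eigenvector of alternating sign, but also many eigenvalues with smaller real part. We attach a path of fast states next to a single edge of the cycle. This path acts as a delayed feedback and removes the unwanted eigenvalues.
\item A \emph{transfer to manifolds} (Section~\ref{local}). We wind the cycle through the nodal domains of $\varphi$ and approximate the chain by diffusions, keeping track of the spectrum and of the exact number of nodal domains.
\end{itemize}
The use of power series with positive coefficients in the first part is in the spirit of Kim, Ormes and Roush, \cite{KOR}. The idea of transferring spectra from graphs to manifolds goes back to Colin de Verdi\`ere, \cite{CdV}. To make the principal part equal to the Laplacian we use the lamination construction of homogenization theory, \cite{MT}. The facts on convergence of forms which we need are proven in Appendix~\ref{appendix}.

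\section{Nodal domains of non-symmetric forms}\label{general}
In this section we carry the notion of nodal domain of \cite{KS} over to non-symmetric forms and record what the variational argument still gives.

Let $(Y,m)$ be a $\sigma$-finite measure space and let $Q$ be a bilinear form on a dense subspace $D(Q)$ of the real space $L^2(Y,m)$. We assume that the symmetric part $\wQ(u,v)=\frac12(Q(u,v)+Q(v,u))$ is non-negative and closed with compact resolvent, and that $Q$ is continuous in the form norm of $\wQ$. We denote by $\wN(\lambda)$ the number of eigenvalues of $\wQ$ in $[0,\lambda]$, counted with multiplicity.

The form $Q$ is \emph{positivity preserving} if $u^+\in D(Q)$ and $Q(u^+,u^-)\le0$ for all $u\in D(Q)$. In this case $\wQ$ is a positivity preserving form in the sense of \cite{KS}. The form $Q$ is \emph{local} if $Q(u,v)=0$ whenever $uv=0$.

Let $f$ be a real eigenfunction, i.e., $f\neq0$ and $Q(f,v)=\lambda\langle f,v\rangle$ for all $v\in D(Q)$. Let $F$ be one of the sets $\{f>0\}$ and $\{f<0\}$. A measurable set $C\subseteq F$ is \emph{invariant} if
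\[
1_Cv\in D(Q)\qquad\text{and}\qquad \wQ(1_Cv,1_{F\setminus C}v)=0
\]
for all $v\in D(Q)$ which vanish outside of $F$. The invariant sets form a $\sigma$-algebra on $F$, \cite[Appendix~B]{KS}.

\begin{definition}
The atoms of these two $\sigma$-algebras, taken modulo null sets, are called the \emph{positive} and the \emph{negative nodal domains} of $f$.
\end{definition}

\begin{proposition}[Bound by the symmetric part]\label{positive}
Let $Q$ be positivity preserving and let $f$ be a real eigenfunction with eigenvalue $\lambda$. Then each of the sets $\{f>0\}$ and $\{f<0\}$ is the union of at most $\wN(\lambda)$ nodal domains. If $Q$ is local, then the total number of nodal domains is at most $\wN(\lambda)$.
\end{proposition}
\begin{proof}
Let $C_1,\ldots,C_l\subseteq\{f>0\}$ be disjoint invariant sets of positive measure and set $f_i=1_{C_i}f$. The numbers $Q(f_i,f^+-f_i)$ and $Q(f^+-f_i,f_i)$ are non-positive, and their sum vanishes by invariance. So both are zero and
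\[
\wQ(f_i,f_i)=Q(f^+,f_i)=\lambda\|f_i\|^2+Q(f^-,f_i)\le\lambda\|f_i\|^2 .
\]
Invariance applied to $f_i+f_j$ gives $\wQ(f_i,f_j)=0$ for $i\ne j$. Hence, $l\le \wN(\lambda)$ by the min-max principle. A family of maximal size consists of atoms and covers $\{f>0\}$. The set $\{f<0\}$ is treated in the same way. If $Q$ is local, then the positive and negative pieces of $f$ are also $\wQ$-orthogonal to each other, and the min-max principle applies to all of them at once.
\end{proof}

\begin{example}
Locality cannot be dropped from the last statement. The matrix $\left(\begin{smallmatrix}3&-1\\-4&3\end{smallmatrix}\right)$ has the eigenvector $(1,-2)$ with eigenvalue $5$, while its symmetric part has the eigenvalues $1/2$ and $11/2$. So there are two nodal domains and $\wN(5)=1$.
\end{example}

For $L_b$ with a divergence free drift supported in the interior, $\wN$ is the counting function of the Laplacian. The rest of the paper shows that it cannot be replaced by the counting function of $L_b$.

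\section{Forms on graphs}\label{graphs}
Here we construct the finite Markov chain on which the main theorem is based. We fix an even integer $\ell\ge2$ and a number $0<\lambda<1/8$, and we set
\[
\theta=1-\lambda,\qquad \alpha=1-\lambda/2,\qquad\beta=1-\lambda/4,
\]
so that $1<1/\beta<1/\alpha<1/\theta<4$. The time spent in a state with holding probability $p$ has the generating function
\[
E_p(w)=\frac{(1-p)w}{1-pw}.
\]
The following lemma provides the distribution of the delay in the feedback.

\begin{lemma}\label{series}
There are $\eps\in(0,1)$ and a real polynomial $h$ without zeros in $\{|w|\le4\}$ such that
\[
C(w)=1-\frac{(1-w)(1-\theta w)h(w)}{(1-\alpha w)^\ell(1-\beta w)}-\eps\, wE_\alpha(w)^\ell E_\beta(w)
\]
has an expansion $C(w)=\sum_{n\ge1}c_nw^n$ with $c_n>0$ for all $n\ge1$ and $c_{n+1}=\beta c_n$ for all large $n$.
\end{lemma}
\begin{proof}
Let $w_0=1/\alpha$ and fix $r\in(1/\beta,w_0)$. The function $q(w)=(1-\theta w)(1-\alpha w)^{-\ell}$ is holomorphic and has no zeros in $\{|w|<w_0\}$. We can write
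\[
C(w)=E_\beta(w)-\frac{k(w)}{1-\beta w},\qquad k=(1-w)(qh-1)+\eps(1-\beta)w^2E_\alpha^\ell .
\]
If $|k|\le\eta$ on $\{|w|\le r\}$, then, by Cauchy's estimates, the $n$-th Taylor coefficient of $k/(1-\beta w)$ has modulus at most $\eta\beta^n\sum_{j\ge0}(r\beta)^{-j}$. For $n\geq 1$ the $n$-th coefficient of $E_\beta$ is $(1-\beta)\beta^{n-1}$. Therefore, we can fix $\eps>0$ so small that $c_n>0$ for all $n\ge1$ as soon as
\begin{equation}\label{close}
qh\text{ is sufficiently close to $1$ on }\{|w|\le r\}.
\end{equation}
Moreover, $C(0)=0$ and $C$ has no pole at $w_0$ provided that
\begin{equation}\label{jet}
h(0)=1\qquad\text{and}\qquad h(w)=h_0(w)+O((w-w_0)^\ell),
\end{equation}
where
\[
h_0(w)=\frac{\eps(1-\alpha)^\ell(1-\beta)w^{\ell+2}}{(w-1)(1-\theta w)}.
\]
In that case $C$ is the sum of a polynomial and a multiple of $(1-\beta w)^{-1}$, which gives $c_{n+1}=\beta c_n$ for large $n$. It remains to find $h$ without zeros in $\{|w|\le 4\}$ which satisfies \eqref{close} and \eqref{jet}.

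The point is that $h_0(w_0)>0$, since $1<w_0<1/\theta$. So $\log h_0$ has real Taylor coefficients at $w_0$. Let $p_0$ be a Taylor polynomial at $0$ of $-\log q$ of high degree. Then $p_0(0)=0$ and $qe^{p_0}$ is as close to $1$ on $\{|w|\le r\}$ as we wish. For $n\geq 1$, let $p_n$ be the Taylor polynomial of degree $\ell-1$ at $w_0$ of $(w_0/w)^n(\log h_0-p_0)$. Its coefficients are $O(n^{\ell-1})$, so $(w/w_0)^np_n\to0$ uniformly on $\{|w|\le r\}$. Hence, for large $n$ and
\[
p=p_0+(w/w_0)^np_n,
\]
the entire function $e^p$ satisfies \eqref{close} and \eqref{jet}, and it has no zeros. Write $e^p=h_1+w(w-w_0)^\ell h_2$ with a real polynomial $h_1$ and an entire function $h_2$. Replacing $h_2$ by a Taylor polynomial of high degree, we obtain a real polynomial $h$ which satisfies \eqref{jet} and is arbitrarily close to $e^p$ on $\{|w|\le4\}$.
\end{proof}

By an \emph{edge} $x\to y$ of a stochastic matrix $P$ we mean a pair $x\ne y$ with $P(x,y)>0$.

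\begin{proposition}[The chain]\label{chain}
There are $N\ge1$ and an irreducible stochastic matrix $P$ on $X=\{a_0,\ldots,a_{\ell+1}\}\cup\{d_1,\ldots,d_N\}$ with the following properties.
\begin{itemize}
\item[(a)] We have $P(d_n,d_n)=0$ for all $n$, and the edges are
\begin{gather*}
a_0\to a_1\to\cdots\to a_{\ell+1}\to a_0,\\
a_0\to d_1\to\cdots\to d_N\to a_{\ell+1},\qquad d_n\to a_0\quad(1\le n\le N).
\end{gather*}
\item[(b)] The numbers $0$ and $\lambda$ are algebraically simple eigenvalues of $\Lambda=I-P$, and all other eigenvalues have real part larger than $3/4$.
\item[(c)] There is an eigenvector $f$ of $\Lambda$ for $\lambda$ with $f(a_0)=1$ and $f(a_j)=(-1)^j/3$ for $1\le j\le \ell+1$.
\end{itemize}
\end{proposition}
\begin{proof}
Take $\eps$, $h$ and $(c_n)$ from Lemma~\ref{series} and choose $N$ such that $c_{n+1}=\beta c_n$ for $n\ge N+2$. Let $t_n=\sum_{j>n}c_j$ and note that $t_0=C(1)=1-\eps$. With the convention $d_{N+1}=a_{\ell+1}$, we define, for $1\le j\le\ell$ and $1\le n\le N$,
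\begin{gather*}
P(a_0,a_0)=c_1,\qquad P(a_0,d_1)=t_1,\qquad P(a_0,a_1)=\eps,\\
P(a_j,a_j)=\alpha,\qquad P(a_j,a_{j+1})=1-\alpha,\\
P(a_{\ell+1},a_{\ell+1})=\beta,\qquad P(a_{\ell+1},a_0)=1-\beta,\\
P(d_n,a_0)=c_{n+1}/t_n,\qquad P(d_n,d_{n+1})=t_{n+1}/t_n,
\end{gather*}
and we let all other entries be zero. Then $P$ is stochastic and irreducible, and (a) holds.

Let $\Gamma(w)$ be the generating function of the first return time to $a_0$. The paths which start with $a_0\to a_1$ contribute $\eps wE_\alpha^\ell E_\beta$. Since $d_n$ is reached along the second path at time $n$ with probability $t_n$, the remaining paths contribute
\[
\sum_{n=1}^{N+1}c_nw^n+t_{N+1}w^{N+1}E_\beta(w)=C(w),
\]
where we used $(1-\beta)t_{N+1}=c_{N+2}$. Let $P^0$ be the matrix $P$ with the row and the column of $a_0$ removed. It is triangular for a suitable order of the states, and its diagonal entries are $\alpha$ ($\ell$ times), $\beta$ and $0$ ($N$ times). The Schur complement formula yields
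\[
\det(I-wP)=(1-\Gamma(w))\det(I-wP^0)=(1-w)(1-\theta w)h(w).
\]
Thus, $1$ and $\theta$ are simple eigenvalues of $P$ and all others have modulus less than $1/4$. This proves (b).

Let $Pf=\theta f$ with $f\ne0$. As $\theta$ is not an eigenvalue of $P^0$, we can normalize $f(a_0)=1$. The equations $(\theta-\beta)f(a_{\ell+1})=1-\beta$ and $(\theta-\alpha)f(a_j)=(1-\alpha)f(a_{j+1})$ give $f(a_{\ell+1})=-1/3$ and $f(a_j)=-f(a_{j+1})$. Since $\ell$ is even, (c) follows.
\end{proof}

\begin{remark}
The underlying graph is planar, and each of the vertices $a_1,\ldots,a_\ell$ is a nodal domain of $f$ on its own. So the discrete nodal domain theorem of \cite{DGLS} fails for non-reversible chains on planar graphs.
\end{remark}

We call the states $a_j$ \emph{slow} and the states $d_n$ \emph{fast}. Let $\Pi$ be the multiplication by the characteristic function of the set of fast states. The next lemma will be used to show that the fast states create no additional nodal domains.

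\begin{lemma}\label{fast}
For large $s>0$, the spectral radius of $\Pi(\Lambda+s)^{-1}\Pi$ is less than $(s+2\lambda)^{-1}$.
\end{lemma}
\begin{proof}
Let $\Lambda_{\mathrm f}$ be the block of $\Lambda$ which belongs to the fast states. By (a), its only eigenvalue is $1$. By the Schur complement formula, the corresponding block of $(\Lambda+s)^{-1}$ is $(s+\Lambda_{\mathrm f}+O(1/s))^{-1}$. For large $s$ all eigenvalues of $\Lambda_{\mathrm f}+O(1/s)$ have real part larger than $1/2>2\lambda$.
\end{proof}

\section{Local forms}\label{local}
From now on, $M$ is a compact connected smooth Riemannian manifold of dimension $d\ge2$ with possibly empty boundary and interior $M^\circ$. We let $H$ be either $H^1_0(M)$ or $H^1(M)$, which corresponds to Dirichlet or Neumann boundary conditions, and we denote its dual by $H^*$. Integrals are taken with respect to the Riemannian volume unless indicated otherwise. Spaces are complexified when we speak of spectra. The \emph{nodal domains} of a continuous function are the connected components of the set of points in $M^\circ$ at which it does not vanish.

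In the first subsection we isolate three properties which are stable under approximation. In the second we realize them by a degenerate form which imitates the chain, and in the third we pass to Laplacians with drift.

\subsection{Adapted forms}
A \emph{triple} $(A,J,\rho)$ consists of
\begin{itemize}
\item a bounded measurable field $A$ of endomorphisms of $TM$ such that $\langle A\xi,\xi\rangle\ge c|\xi|^2$ for some $c>0$,
\item a smooth divergence free vector field $J$ with compact support in $M^\circ$,
\item a smooth function $\rho\ge0$ which does not vanish identically.
\end{itemize}
It gives rise to the form
\[
Q(u,v)=\int_M\langle A\nabla u,\nabla v\rangle-\int_M(J\cdot\nabla u)\,v .
\]
We consider $Q$ on a closed subspace $D\subseteq H$, the \emph{domain}, which is $H$ unless stated otherwise. Since $J$ is divergence free, $Q(u,u)=\int\langle A\nabla u,\nabla u\rangle$ for real $u$. Fix $s>0$. By the Poincar\'e inequality and the Lax--Milgram lemma there is a bounded operator $T:H^*\to D$ with
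\[
Q(Tg,v)+s\int_M\rho\,(Tg)\,v=g(v),\qquad v\in D .
\]
The \emph{resolvent} $Gu=T(\rho u)$ is a compact operator on $L^2(M)$. We call $z$ an \emph{eigenvalue} of the triple if $(z+s)^{-1}$ is an eigenvalue of $G$, and we take eigenfunctions and algebraic multiplicities from $G$. An eigenfunction satisfies $Q(u,v)=z\int\rho uv$ for all $v\in D$.

\begin{definition}\label{adapted}
Let $0<\lambda<1/8$ and $s>0$. Let $K_1,\ldots,K_\nu\subseteq M^\circ$ be compact sets with union $K$ and let $\sigma_1,\ldots,\sigma_\nu\in\{\pm1\}$. A triple with domain $D$ is \emph{adapted} to these data if the following holds.
\begin{itemize}
\item[(A1)] Counted with algebraic multiplicity, there are exactly two eigenvalues with real part at most $1/2$. They satisfy $|z_1|<\lambda/2$ and $|z_2-\lambda|<\lambda/2$.
\item[(A2)] There is a real eigenfunction $u$ for $z_2$ which is continuous on $M^\circ$ and satisfies $\sigma_iu>0$ on $K_i$ for all $i$.
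\item[(A3)] The spectral radius of $1_{M\setminus K}G1_{M\setminus K}$ is less than $(s+2\lambda)^{-1}$.
\end{itemize}
\end{definition}
Note that $z_1$ and $z_2$ are real, as the spectrum is symmetric with respect to the real axis. The meaning of (A3) is explained by the next lemma.

\begin{lemma}\label{noextra}
For an adapted triple with domain $H$ and smooth $A$, every nodal domain of $u$ meets $K$.
\end{lemma}
\begin{proof}
Testing the equation for $Gv$ with $(Gv)^-$ shows that $G$ preserves positivity. Suppose that a nodal domain $U$ does not meet $K$. Let $v=|u|1_U\in H$ and $w=(s+z_2)Gv\ge0$. The function $\psi=(v-w)^+\in H$ and its gradient vanish almost everywhere outside of $U$. Hence, $Q(v,\psi)=z_2\int\rho v\psi$ and
\[
Q(\psi,\psi)+s\int\rho\psi^2=Q(v-w,\psi)+s\int\rho(v-w)\psi=0 .
\]
So $\psi=0$, which gives $v\le(s+z_2)1_{M\setminus K}G1_{M\setminus K}v$. Iterating this inequality, we find that the spectral radius in (A3) is at least $(s+z_2)^{-1}$. This contradicts $z_2<2\lambda$.
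\end{proof}

\subsection{Embedding the chain}
A \emph{pattern} is a function $\varphi\in C^\infty(M)$ which changes sign, has $0$ as a regular value and has no zeros on $\partial M$. We fix a pattern, denote its nodal domains by $\Omega_1,\ldots,\Omega_\nu$ and let $\sigma_i$ be the sign of $\varphi$ on $\Omega_i$.

\begin{proposition}\label{embedding}
Let $K_i^0\subseteq\Omega_i$ be compact and let $0<\lambda<1/8$. Then there are $s>0$, connected compact sets $K_i$ with $K^0_i\subseteq K_i\subseteq\Omega_i$, and an adapted triple $(A,J,\rho)$ with domain $H$ such that $A$ is symmetric, $\rho>0$ on $M$, and $\rho$ is constant near $\partial M$.
\end{proposition}
\begin{proof}
\emph{Step 1: The chain.} Since $d\ge2$, every finite subset of $M^\circ$ lies on a smoothly embedded circle. So there is an embedded circle $\gamma\subseteq M^\circ$ which meets every $\Omega_i$, is transversal to $\{\varphi=0\}$ and crosses it at least four times. The crossings cut $\gamma$ into an even number of arcs $\gamma_0,\ldots,\gamma_{\ell+1}$. We label them cyclically such that $\varphi$ has the sign $(-1)^j$ on $\gamma_j$. Enlarging $K_i^0$, we may assume that it is connected and meets every arc contained in $\Omega_i$. Choose connected open sets $U_i$ with $K_i^0\subseteq U_i\Subset\Omega_i$. By the local maximum principle, \cite[Theorem~8.17]{GT}, there is $C_0$ such that
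\begin{equation}\label{mean}
\sup_{K_i^0}w\le C_0\|w\|_{L^2(U_i)}
\end{equation}
for all continuous subharmonic functions $w\ge0$ on $U_i$.

For these $\ell$ and $\lambda$, let $X$, $P$, $\Lambda$ and $f$ be given by Proposition~\ref{chain} and $s$ by Lemma~\ref{fast}. Let $\pi>0$ be the stationary distribution of $P$, and set $j_e=\pi(x)P(x,y)$ for an edge $e=(x\to y)$. Fix $\eps_0>0$ with
\begin{equation}\label{eps0}
3C_0\|f\|_\infty\,\eps_0^{1/2}<1/4 .
\end{equation}

\emph{Step 2: Cells and tubes.} Let $\mathbb B$ be the open unit ball of $\R^{d-1}$. We choose a \emph{cell} $V_x\Subset M^\circ$ for every $x\in X$ and a \emph{tube} for every edge with the following properties, where $V=\bigcup_xV_x$.
\begin{itemize}
\item[(G1)] The cells are connected open sets with smooth boundaries and disjoint closures. If $\gamma_j\subseteq\Omega_i$, then $V_{a_j}\Subset\Omega_i$ and $V_{a_j}$ meets $K^0_i$.
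\item[(G2)] The tubes are disjoint embedded copies of $[-1,2]\times\overline{\mathbb B}$ in $M^\circ$, with coordinates $(t,\omega)$. In the tube of $x\to y$, the part $t<0$ lies in $V_x$, the part $t>1$ lies in $V_y$, and the part $0<t<1$ does not meet $\overline V$.
\item[(G3)] The tubes and the closures of the fast cells do not meet any $\overline{U_i}$.
\item[(G4)] We have $\vol(U_i\setminus V)<\eps_0$ for all $i$.
\end{itemize}
To do so, let $V_{a_j}$ be a thin neighbourhood of $\gamma_j$, shortened slightly at both ends. Around each crossing there is a coordinate box, disjoint from all $\overline{U_i}$, in which two consecutive cells face each other as parallel plates. We join them by a straight tube. In the box between $V_{a_{\ell+1}}$ and $V_{a_0}$ we place, next to this tube, the fast cells as small balls in a row parallel to the plates. Consecutive balls are joined along the row, and the remaining edges of Proposition~\ref{chain}(a) run from the balls to the plates. No tubes cross, even if $d=2$. This gives (G1), (G2) and (G3).

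Next, cover $U_i\setminus\overline V$ up to volume less than $\eps_0$ by finitely many disjoint small closed balls contained in it. The set $U_i$ is connected and meets a cell. So, as long as some of these balls are not yet part of a cell, there is an arc in $U_i$ which joins one of them to a cell and otherwise avoids all these balls and all cells. We add the ball and a thin neighbourhood of the arc to that cell and round off the corners. After finitely many steps (G4) holds as well.

\emph{Step 3: The coefficients.} Fix $\zeta\in C_c^\infty(\mathbb B)$ with $\zeta\ge0$ and $\int\zeta\,d\omega=1$, and fix $\chi\in C_c^\infty((-1,2))$ with $\chi=1$ near $[0,1]$. We define a smooth vector field $J_0$ and a bounded symmetric field $A_0\ge0$, both supported in the tubes, by
\begin{align*}
\int_M(J_0\cdot\nabla u)v&=\sum_ej_e\int_{(-1,2)\times\mathbb B}\chi(t)\zeta(\omega)\,(\partial_tu)\,v\,dt\,d\omega,\\
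\int_M\langle A_0\nabla u,\nabla v\rangle&=\sum_ej_e\int_{(0,1)\times\mathbb B}\zeta(\omega)\,\partial_tu\,\partial_tv\,dt\,d\omega .
\end{align*}
The function $\dv J_0$ has compact support in $V$. Its integral over $V_x$ is the sum of $j_e$ over the edges leaving $x$ minus the sum over those entering $x$, and this is zero by stationarity. As the cells are connected, $\dv J_0=\dv J_1$ for a smooth field $J_1$ with compact support in $V$. We set
\[
J=J_0-J_1,\qquad A=\delta I+\eta A_0,
\]
with parameters $\delta,\eta>0$. We choose $\rho\in C_c^\infty(V)$ with $\rho\ge0$ and $\int_{V_x}\rho=\pi(x)$. As the domain we take, for the moment,
\[
H_V=\{v\in H\colon v\text{ is constant on each cell}\},
\]
and we write $v(x)$ for the value of $v\in H_V$ on $V_x$. On $H_V$ we have
\begin{gather*}
Q(u,v)=\delta\int_M\langle\nabla u,\nabla v\rangle+Q_\eta(u,v),\\
Q_\eta(u,v)=\sum_ej_e\int_{(0,1)\times\mathbb B}\zeta\,\partial_tu\,(\eta\,\partial_tv-v)\,dt\,d\omega .
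\end{gather*}

\emph{Step 4: Reduction to a matrix.} For $g:X\to\R$, let $\cH g\in H_V$ be the unique function with values $g$ on the cells such that $Q(\cH g,v)=0$ for all $v\in H$ vanishing on $V$. Testing with $(\pm\cH g-\|g\|_\infty)^+$ gives $|\cH g|\le\|g\|_\infty$. Moreover, $\cH g$ is continuous on $M^\circ$ by \cite[Theorems~8.24 and~8.27]{GT}. There is a unique matrix $\Lambda'$ with
\[
Q(\cH g,v)=\sum_{x\in X}\pi(x)(\Lambda'g)(x)\,v(x),\qquad v\in H_V .
\]
We claim that
\begin{equation}\label{limit}
\lim_{\eta\to0}\lim_{\delta\to0}\Lambda'=\Lambda .
\end{equation}
The function $\psi(t)=(1-e^{-t/\eta})/(1-e^{-1/\eta})$ solves $\eta\psi''+\psi'=0$. It satisfies $\eta\psi'(0)=1+\kappa$ and $\eta\psi'(1)=\kappa$, where $\kappa=(e^{1/\eta}-1)^{-1}$. Choose a Lipschitz function $\hat g\in H_V$, independent of $\delta$, which has the values $g$ on the cells and equals $g(x)+(g(y)-g(x))\psi(t)$ on $[0,1]\times\supp\zeta$ in the tube of $x\to y$. Integration by parts gives, for $v\in H_V$,
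\begin{equation}\label{exact}
Q_\eta(\hat g,v)=\sum_{e=(x\to y)}j_e\,\big(g(x)-g(y)\big)\big(v(x)+\kappa(v(x)-v(y))\big).
\end{equation}
The difference $r=\cH g-\hat g$ vanishes on $V$, so $Q_\eta(\hat g,r)=0$ and
\[
\delta\|\nabla r\|_2^2+\eta\int\langle A_0\nabla r,\nabla r\rangle=Q(r,r)=-Q(\hat g,r)=-\delta\int\langle\nabla\hat g,\nabla r\rangle .
\]
Hence, $\|\nabla r\|_2\le\|\nabla\hat g\|_2$ and $\eta\int\langle A_0\nabla r,\nabla r\rangle\le\delta\|\nabla\hat g\|_2^2$. For fixed $\eta$ and $v$, the Cauchy--Schwarz inequality now shows that $Q(\cH g,v)\to Q_\eta(\hat g,v)$ as $\delta\to0$. As $\eta\to0$, the right hand side of \eqref{exact} tends to $\sum_x\pi(x)(\Lambda g)(x)v(x)$. This proves \eqref{limit}.

\emph{Step 5: The triple with domain $H_V$ is adapted.} Let $K_i$ be the union of $K_i^0$ and the closures of the slow cells contained in $\Omega_i$. It is connected by (G1). We fix $\eta$ and $\delta$ such that $\Lambda'$ is as close to $\Lambda$ as is needed below. The resolvent is given by
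\[
Gu=\cH(\Lambda'+s)^{-1}\mathcal Mu,\qquad (\mathcal Mu)(x)=\frac1{\pi(x)}\int_{V_x}\rho u .
\]
We have $\mathcal M\cH=I$ and $\mathcal M1_{M\setminus K}\cH=\Pi$. Thus, $G$ and $1_{M\setminus K}G1_{M\setminus K}$ have the same non-zero eigenvalues, with the same algebraic multiplicities, as $(\Lambda'+s)^{-1}$ and $\Pi(\Lambda'+s)^{-1}\Pi$, respectively. So (A1) and (A3) follow from Proposition~\ref{chain}(b) and Lemma~\ref{fast}.

The eigenfunction for $z_2$ is $u=\cH f'$, where $f'$ is a real eigenvector of $\Lambda'$ close to $f$. We may assume $(-1)^jf'(a_j)\ge1/4$ and $\|f'\|_\infty\le2\|f\|_\infty$. Then $\sigma_iu\ge1/4$ on the closures of the slow cells in $\Omega_i$. By (G3), the function $u$ is harmonic on $U_i\setminus\overline V$. Therefore, the continuous function $w=(1/4-\sigma_iu)^+$ on $U_i$ vanishes on $U_i\cap\overline V$ and is harmonic where it is positive. So it is subharmonic. Since $w\le3\|f\|_\infty$, we infer from \eqref{mean}, (G4) and \eqref{eps0} that $w<1/4$ on $K_i^0$. This proves (A2).

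\emph{Step 6: Removing the constraint.} Consider the triples
\[
(A+n1_VI,\ J,\ \rho+1/n)
\]
with domain $H$ and solution operators $T_n$. For $g\in H^*$, the functions $T_ng$ are bounded in $H$ and $\int_V|\nabla T_ng|^2=O(1/n)$. So every weak limit point lies in $H_V$, and testing with $v\in H_V$ shows that it equals $Tg$. By Rellich's theorem, $T_ng\to Tg$ in $L^2(M)$. The closure of any cell is either contained in $K_i$ or disjoint from it. Hence, a small neighbourhood $W_i$ of $K_i$ satisfies $\partial W_i\cap\overline V=\emptyset$ and $\sigma_iu>0$ on $\overline{W_i}$. By Lemma~\ref{stability}, the triples above are adapted for large $n$.
\end{proof}

\subsection{Laplacians with drift}
We are now in a position to prove the main result. If $\partial M\neq\emptyset$, then $L_b=-\Delta+b\cdot\nabla$ carries the Dirichlet or the Neumann boundary condition.

\begin{theorem}[Prescribed nodal domains]\label{main}
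Let $M$ be a compact connected Riemannian manifold of dimension $d\ge2$. Let $\varphi$ be a pattern with nodal domains $\Omega_1,\ldots,\Omega_\nu$, let $K_i^0\subseteq\Omega_i$ be compact and let $R>1$.
\begin{itemize}
\item[(a)] There is a smooth vector field $b$ with compact support in $M^\circ$ such that $\lambda_2(b)$ is positive and algebraically simple, $\re\lambda_3(b)> R\lambda_2(b)$, and the real eigenfunction for $\lambda_2(b)$ has exactly $\nu$ nodal domains $D_1,\ldots,D_\nu$, which satisfy $K_i^0\subseteq D_i$.
\item[(b)] The field $b$ can be chosen divergence free if the last condition is replaced by $\Phi(K_i^0)\subseteq D_i$ for a diffeomorphism $\Phi$ of $M$ isotopic to the identity.
\end{itemize}
\end{theorem}
\begin{proof}
Choose $t_0>0$ such that $\varphi$ has no critical values in $[-t_0,t_0]$ and $|\varphi|>t_0$ on $\partial M$. We enlarge $K_i^0$ so that it contains the compact set $\Omega_i\cap\{|\varphi|=t_0\}$. Fix $0<\lambda<1/(8R)$ and take $s$, $K_i$ and $(A,J,\rho)$ from Proposition~\ref{embedding}. By Lemma~\ref{pointwise} we may assume that $A$ is smooth, symmetric and positive definite on $M$.

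(a) Choose $\tau>0$ such that $A_1=A-\tau\rho I$ is positive definite. By Lemma~\ref{pointwise} we may replace $A$ by $\tau\rho I+\chi^2A_1$, where $\chi\in C_c^\infty(M^\circ)$ takes values in $[0,1]$ and equals one on a large compact set. Near any point of $M^\circ$ we can write $A_1=\sum_{j=1}^dY_j\otimes Y_j$ with a smooth frame $(Y_j)$. Since $d\ge2$, the flow box theorem provides, on a smaller neighbourhood, a first integral without critical points for each $Y_j$. Using a partition of unity which consists of squares, we obtain a finite sum
\[
A=\tau\rho I+\sum_lZ_l\otimes Z_l
\]
in which every $Z_l$ is a vector field as in Lemma~\ref{laminate}. By that lemma we can replace the terms $Z_l\otimes Z_l$ one after the other by antisymmetric fields. We arrive at an adapted triple $(\tau\rho I+S,J,\rho)$, where $S$ is smooth, antisymmetric and compactly supported in $M^\circ$.

By antisymmetry, $\dv(S\nabla u)=J_S\cdot\nabla u$ for a smooth vector field $J_S$. This field is divergence free, because $\int J_S\cdot\nabla u=0$ for all smooth $u$. The operator which belongs to the triple is
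\[
-\rho^{-1}\big(\dv((\tau\rho I+S)\nabla u)+J\cdot\nabla u\big)=\tau L_bu,
\]
where
\begin{equation}\label{drift}
b=-\nabla\log\rho-\frac{J+J_S}{\tau\rho}.
\end{equation}
The field $b$ has compact support in $M^\circ$, and $G=(\tau L_b+s)^{-1}$. By (A1), the eigenvalue $\lambda_2(b)=z_2/\tau$ is positive and algebraically simple, and
\[
\frac{\re\lambda_3(b)}{\lambda_2(b)}>\frac{1/2}{3\lambda/2}>R .
\]

Let $u$ be the eigenfunction from (A2). The connected set $K_i$ lies in a nodal domain $D_i$ of $u$, and there are no further nodal domains by Lemma~\ref{noextra}. It remains to show that the $D_i$ are distinct. Let $D_i=D_j$ and, say, $\sigma_i=\sigma_j=1$. We have $u<0$ on $\{\varphi=-t_0\}$, so $D_i\subseteq\{\varphi>-t_0\}$. As there are no critical values in $[-t_0,t_0]$, each component of $\{\varphi>-t_0\}$ contains at most one component of $\{\varphi>0\}$. Hence, $i=j$.

(b) Before choosing $\tau$, we apply Moser's theorem, \cite{Mo}. It gives a diffeomorphism $\Phi$, isotopic to the identity, which maps the measure $\rho\vol$ to $\bar\rho\vol$, where the constant $\bar\rho$ is the mean of $\rho$. Explicitly, $\Phi$ is the time one map of the field $\nabla p/((1-t)\rho+t\bar\rho)$, where $p$ solves $\Delta p=\rho-\bar\rho$ with Neumann boundary condition. The form $Q(u\circ\Phi,v\circ\Phi)$ belongs to a triple $(A',J',\bar\rho)$ with $A'$ smooth and symmetric. Its resolvent is conjugate to $G$ by composition with $\Phi$, so this triple is adapted to the sets $\Phi(K_i)$. We now argue as in (a) with the pattern $\varphi\circ\Phi^{-1}$. Since the density is constant, the field \eqref{drift} is divergence free.
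\end{proof}

\begin{corollary}[No Courant bound]\label{nobound}
Let $M$ be a compact connected Riemannian manifold of dimension at least two, for instance the closure of a smooth bounded domain in $\R^d$. For all $\nu\ge2$ and $R>1$ there is a smooth divergence free vector field $b$ and a simple eigenvalue $\lambda>0$ of $L_b$ such that $L_b$ has only two eigenvalues with real part at most $R\lambda$, while the eigenfunction for $\lambda$ has exactly $\nu$ nodal domains.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{main}(b) to a pattern which is positive exactly on $\nu-1$ small balls with disjoint closures.
\end{proof}

\begin{corollary}[Density of nodal sets]
Let $M$ be closed and connected with $d\geq 2$. Then the zero set of every pattern is a Hausdorff limit of nodal sets of eigenfunctions for simple second eigenvalues of operators $L_b$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{main}(a) with $K_i^0=\Omega_i\cap\{|\varphi|\ge t\}$ for small $t>0$. The nodal set lies in the collar $\{|\varphi|<t\}$. By (A2) the eigenfunction has opposite signs on the two sides of this collar, so it vanishes on every gradient line of $\varphi$ which crosses it.
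\end{proof}

\appendix
\section{Convergence of forms}\label{appendix}
In this appendix the data of Definition~\ref{adapted} are fixed. We first give a general criterion for approximations of an adapted triple to be adapted. Then we apply it to the two approximations used in the proof of Theorem~\ref{main}.

\begin{lemma}[Stability]\label{stability}
Let $(A,J,\rho)$ be an adapted triple with domain $D$ and let $u$ be as in \emph{(A2)}. Let $(A_n,J,\rho_n)$ be triples with domain $H$ and solution operators $T_n$ such that
\begin{itemize}
\item[(i)] $\langle A_n\xi,\xi\rangle\ge c|\xi|^2$ with $c>0$ independent of $n$, the antisymmetric parts of the $A_n$ are uniformly bounded, and $\rho_n\to\rho$ uniformly,
\item[(ii)] $T_ng\to Tg$ in $L^2(M)$ for all $g$ in a dense subset of $H^*$,
\item[(iii)] there are open sets $W_i$ with $K_i\subseteq W_i\Subset M^\circ$ such that $\sigma_iu>0$ on $\overline{W_i}$ and the $A_n$ are uniformly bounded in a neighbourhood of $\partial W_i$.
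\end{itemize}
Then $(A_n,J,\rho_n)$ is adapted for large $n$. Condition \emph{(iii)} holds whenever the $A_n$ are uniformly bounded on $M$.
\end{lemma}
\begin{proof}
The last statement follows from the continuity of $u$. By (i), the operators $T_n:H^*\to H$ are uniformly bounded. The unit ball of $L^2(M)$ is relatively compact in $H^*$, so the convergence in (ii) is uniform on it. Hence, the resolvents $G_n$ converge to $G$ in norm. Property (A3) follows from the upper semicontinuity of the spectral radius.

For complex $v\in H$ we have $\re Q_n(v,\bar v)\ge c\|\nabla v\|_2^2$. Since $\int J\cdot\nabla v=0$, the Poincar\'e inequality gives $|\int(J\cdot\nabla v)\bar v|\le C\|\nabla v\|_2^2$. Together with (i) we obtain $|\im Q_n(v,\bar v)|\le C'\re Q_n(v,\bar v)$ with $C'$ independent of $n$. So all eigenvalues lie in the sector $|\im z|\le C'\re z$, and those with real part at most $1/2$ lie in a fixed compact set. By the continuity of isolated eigenvalues and of their Riesz projections under norm convergence, \cite[Section~IV.3]{Ka}, property (A1) holds for large $n$. Moreover, there are real eigenfunctions $u_n$ for the second eigenvalues $z_{2,n}$ with $u_n\to u$ in $L^2(M)$.

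By the De Giorgi--Nash theorem, \cite[Theorem~8.24]{GT}, each $u_n$ is continuous on $M^\circ$, and the sequence is equicontinuous near $\partial W_i$. Thus, $u_n\to u$ uniformly on $\partial W_i$. Choose $a>0$ with $\sigma_iu\ge2a$ on $\overline{W_i}$. For large $n$, the function $w_n=(a-\sigma_iu_n)^+1_{W_i}$ has compact support in $W_i$, so it belongs to $H$, and
\[
c\|\nabla w_n\|_2^2\le Q_n(w_n,w_n)=-\sigma_iQ_n(u_n,w_n)=z_{2,n}\int\rho_n(w_n-a)w_n\le C\|w_n\|_2^2 .
\]
Fix $p>2$ such that $H^1(M)$ embeds into $L^p(M)$. H\"older's inequality yields
\[
\|w_n\|_2\le C\vol(\{w_n>0\})^{\frac12-\frac1p}\,\|w_n\|_2 .
\]
Since $\vol(\{w_n>0\})\le a^{-2}\|u_n-u\|_2^2\to0$, we conclude that $w_n=0$ for large $n$. This is (A2).
\end{proof}

\begin{lemma}\label{pointwise}
Let $(A,J,\rho)$ be adapted with domain $H$. Let the fields $A_n$ be uniformly bounded and uniformly elliptic with $A_n\to A$ almost everywhere. Then $(A_n,J,\rho)$ is adapted for large $n$.
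\end{lemma}
\begin{proof}
Let $g\in H^*$ and $v=Tg$. By dominated convergence, $(A_n-A)\nabla v\to0$ in $L^2$. So $T_n^{-1}v\to g$ in $H^*$ and, therefore, $T_ng\to v$ in $H$. Now apply Lemma~\ref{stability}.
\end{proof}

The final lemma expresses the fact that a rapidly oscillating shear flow acts like additional diffusion along its streamlines. It is an instance of the formula for layered media, \cite{MT}. We use the notation $(Y\otimes Z)\xi=\langle Z,\xi\rangle Y$.

\begin{lemma}[Lamination]\label{laminate}
Let $Z$ be a smooth vector field with compact support in $M^\circ$. Suppose that near its support there is a smooth function $y$ with $\nabla y\ne0$ and $Z\cdot\nabla y=0$. Let $B$ be a smooth uniformly elliptic field, not necessarily symmetric, such that $(B+Z\otimes Z,J,\rho)$ is adapted with domain $H$. Then there is a smooth antisymmetric field $S'$ with compact support in $M^\circ$ such that $(B+S',J,\rho)$ is adapted.
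\end{lemma}
\begin{proof}
Let $e=\nabla y$ and $k=(2\langle Be,e\rangle)^{1/2}$, and set
\[
S=k|e|^{-2}(Z\otimes e-e\otimes Z),\qquad A_n=B+\cos(ny)S .
\]
Then $Se=kZ$ and $\langle S\xi,e\rangle=-k\langle Z,\xi\rangle$. Conditions (i) and (iii) of Lemma~\ref{stability} are clear, and we verify (ii). For $v\in C^\infty(M)\cap H$ let
\[
a=2k^{-1}Z\cdot\nabla v,\qquad v_n=v+n^{-1}\sin(ny)\,a .
\]
Then $\nabla v_n=\nabla v+a\cos(ny)e+O(1/n)$ uniformly, and therefore
\[
A_n\nabla v_n=(B+Z\otimes Z)\nabla v+\cos(ny)Y_1+\cos(2ny)Y_2+O(1/n),
\]
where $Y_1=aBe+S\nabla v$ and $Y_2=(Z\cdot\nabla v)Z$. Both fields are supported in $\supp Z$ and are orthogonal to $e$. For $Y_1$ this follows from $\langle Y_1,e\rangle=ak^2/2-kZ\cdot\nabla v=0$. Hence,
\[
\dv(\cos(jny)Y_j)=\cos(jny)\dv Y_j,\qquad j=1,2.
\]
As $n\to\infty$, these functions tend to zero weakly in $L^2(M)$ by the Riemann--Lebesgue lemma, and so strongly in $H^*$. The terms $J\cdot\nabla(v_n-v)=\dv((v_n-v)J)$ and $\rho(v_n-v)$ tend to zero in $H^*$ as well. With $g=T^{-1}v$ we have shown $T_n^{-1}v_n\to g$ in $H^*$. Since the $T_n$ are uniformly bounded, $T_ng-v_n\to0$ in $H$, and thus $T_ng\to Tg$ in $L^2(M)$. The functionals $g$ obtained in this way are dense in $H^*$. By Lemma~\ref{stability} we can take $S'=\cos(ny)S$ for large $n$.
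\end{proof}

\end{document}
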